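\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\M}{\mathcal M}
\newcommand{\Ms}{\mathcal M_{\rm s}}
\newcommand{\Mu}{\mathcal M_{\rm u}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\overline d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sfb}{\mathsf b}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
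\newtheorem{remark}{Remark}[section]

\title{\bf\Large A sharp criterion for fast reaction limits\\ and a derivation of the full SKT system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We study reaction-diffusion systems $\pa_tU=D\Delta U+F(U)+\eps^{-1}Q(U)$ whose fast reaction has an attracting manifold of equilibria. Formally, they reduce to a cross-diffusion system on this manifold. We show that, marginal cases aside, the validity of the reduction is decided by one spectral condition: the absence of Turing instability for the pair $(Q,D)$. If the condition holds, convergence takes place for as long as the limiting solution is classical, at the optimal rate $\eps$. This is true in every dimension, without an entropy, a smallness condition or an assumed a priori bound. Convergence is uniform in time when the limiting solution approaches a stable pattern. If the initial data strictly violate the condition, uniform convergence fails generically, and this can happen when the limiting system is parabolic. As consequences, every parabolic cross-diffusion system is a fast reaction limit, and the switching model of Iida, Mimura and Ninomiya converges to the full, non-triangular Shigesada--Kawasaki--Teramoto (SKT) system. For a mass-action variant of that model we also prove convergence, for all times and large data, to weak solutions of the SKT system with detailed balance.
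\end{abstract}

\section{Introduction}

When some reactions in a reaction-diffusion system are much faster than all other processes, one expects them to be at equilibrium and replaces the system by a smaller one. The rigorous study of such \emph{fast reaction limits} goes back at least to Evans \cite{Ev}. Since the work of Iida--Mimura--Ninomiya \cite{IMN}, they are also the usual explanation of cross-diffusion in ecology: individuals switch quickly between states of different mobility, at rates which depend on the other species.

\medskip

For ordinary differential equations the reduction is justified in general by the theorem of Tikhonov \cite{Ti}, see also Hoppensteadt \cite{Ho} and Fenichel \cite{Fe}. With diffusion, the reduced system can be written down formally \cite{RSK,FLWW}, but convergence to a cross-diffusion limit has been proved model by model. For the triangular version of the Shigesada--Kawasaki--Teramoto (SKT) system \cite{SKT}, the result of \cite{IMN} assumes uniform bounds on the approximate solutions. Conforto--Desvillettes \cite{CD} and Desvillettes--Trescases \cite{DT} proved convergence to weak solutions, and Bouton \cite{Bo} obtained rates, up to the order $\eps$, in dimension at most four. Morgan--Soresina--Tang--Tran \cite{MSTT}, whose paper is our starting point, proved the rate $\sqrt\eps$ for a triangular model of plant growth with autotoxicity in two dimensions. The rates of Brocchieri--Corrias \cite{BC} and the slow manifolds of Desvillettes--Kuehn--Sulzbach--Tang--Tran \cite{DKSTT} require small cross-diffusion; see also the abstract theory of Kuehn--Sulzbach \cite{KS}.

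\medskip

Less is known about non-triangular limits. Bothe--Pierre--Rolland \cite{BPR} and Daus--Desvillettes--J\"ungel \cite{DDJ} derived particular systems with an entropy. Murakawa \cite{Mur} constructed semilinear approximations of $\pa_tu=\Delta\beta(u)+f(u)$ under structural conditions on $\beta$. To our knowledge, the derivation of the full SKT system from fast switching has remained formal, as noted in \cite{BMM,Ketal}. This paper gives a general criterion for the validity of fast reaction limits, shows that it is sharp, and derives the full SKT system.

\subsection{Problem formulation}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain with smooth boundary and outer normal $\nu$, and let $\Omega_T:=\Omega\times(0,T)$. For an unknown $U^\eps$ with values in $\R^m$ we consider
\begin{equation}\label{Sys}
\pa_tU^\eps=D\Delta U^\eps+F(U^\eps)+\frac1\eps Q(U^\eps),\qquad \pa_\nu U^\eps|_{\pa\Omega}=0,\qquad U^\eps(0)=U_0 .
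\end{equation}
We make only the hypothesis of Tikhonov's theorem.

\begin{assumption}\label{Ass}
The matrix $D$ is diagonal with positive entries, and $Q,F\in C^\infty(\R^m;\R^m)$. The function $Q$ vanishes on a smooth embedded $n$-dimensional manifold $\M\subset\R^m$ without boundary. At each point of $\M$, the matrix $Q'$ has $m-n$ eigenvalues with negative real part, counted with multiplicity.
\end{assumption}

If $U_0\in C^2(\Ob)$ and $\pa_\nu U_0=0$, then \eqref{Sys} has a unique maximal solution. It lies in $W^{2,1}_p$ on compact time intervals for all $p<\infty$, and it can be continued as long as it stays bounded.

The guiding example consists of $n$ species with densities $u_i=v_i+z_i$, each divided into a quiet state $v_i$ and an excited state $z_i$:
\begin{equation}\label{Switch}
\left\{\begin{aligned}
\pa_tv_i&=\dl_i\Delta v_i+v_ig_i(u)-\frac{\omega_i(u)}\eps\big(\theta_i(u)v_i-(1-\theta_i(u))z_i\big),\\
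\pa_tz_i&=\du_i\Delta z_i+z_ig_i(u)+\frac{\omega_i(u)}\eps\big(\theta_i(u)v_i-(1-\theta_i(u))z_i\big).
\end{aligned}\right.
\end{equation}
Here $0<\dl_i<\du_i$, and the functions $g_i$, $\theta_i$ and $\omega_i>0$ are smooth. The critical manifold is $\M=\{z_i=\theta_i(u)u_i\text{ for all }i\}$.

\subsection{Fast reaction limit}

At a point $\bar U\in\M$ we have $\ker Q'(\bar U)=T_{\bar U}\M$ and $\R^m=\ker Q'(\bar U)\oplus\operatorname{ran}Q'(\bar U)$. Let $P(\bar U)$ be the projection onto the first summand along the second. Let $\phi_\tau$ be the flow of the vector field $Q$, and $\mathcal B$ the set of points whose forward orbit converges to a point of $\M$. On $\mathcal B$ we put $\pi:=\lim_{\tau\to\infty}\phi_\tau$. Formally, $U^\eps(x,t)\approx U(x,t)+Z(x,t/\eps)$, where
\[
Z(x,\tau):=\phi_\tau(U_0(x))-\pi(U_0(x))
\]
is the initial layer and $U$ solves the \emph{limiting system}
\begin{equation}\label{Lim}
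U\in\M,\qquad \pa_tU=P(U)\big(D\Delta U+F(U)\big),\qquad \pa_\nu U|_{\pa\Omega}=0,\qquad U(0)=\pi(U_0).
\end{equation}
A solution is called \emph{classical} on $[0,T]$ if it belongs to $C^{2,1}(\Ob\times[0,T])$.

In a chart $U=\Psi(u)$ we can write $P=\Psi'\ell$ with $\ell\Psi'=I$. Then \eqref{Lim} becomes
\begin{equation}\label{Quasi}
\pa_tu=\sA(u)\Delta u+\sum_{k=1}^N\Gamma(u)[\pa_ku,\pa_ku]+f(u),
\end{equation}
where $\sA=\ell D\Psi'$, $\Gamma=\ell D\Psi''$ and $f=\ell F$. The matrix $\sA$ represents the operator $A:=PD|_{T\M}$. For \eqref{Switch} we have $\mathcal B=\R^{2n}$, the fast flow conserves $u$, and the limiting system is
\begin{equation}\label{Lap}
\pa_tu_i=\Delta\big(p_i(u)u_i\big)+u_ig_i(u),\qquad p_i:=\dl_i+(\du_i-\dl_i)\theta_i .
\end{equation}
Following \cite{IMN}, the choice
\begin{equation}\label{Choice}
\dl_i=d_i,\qquad \du_i=d_i+M_i,\qquad \theta_i(u)=\frac1{M_i}\sum_ja_{ij}u_j
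\end{equation}
leads to the SKT system
\begin{equation}\label{SKT}
\pa_tu_i=\Delta\Big[\Big(d_i+\sum_{j=1}^na_{ij}u_j\Big)u_i\Big]+u_ig_i(u),\qquad\pa_\nu u_i|_{\pa\Omega}=0,\qquad d_i>0,\quad a_{ij}\ge0 .
\end{equation}

This formal argument ignores oscillations of wavelength $\sqrt\eps$, on which diffusion acts as fast as $Q$. Their linearised dynamics is governed by the matrices $Q'-\kappa D$, $\kappa>0$. Recall that a matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

\begin{definition}\label{Def}
A point $\bar U\in\M$ is \emph{Turing stable}, written $\bar U\in\Ms$, if $-A(\bar U)$ is Hurwitz and $Q'(\bar U)-\kappa D$ is Hurwitz for all $\kappa>0$. It is \emph{Turing unstable}, written $\bar U\in\Mu$, if for some $\kappa>0$ the matrix $Q'(\bar U)-\kappa D$ has an eigenvalue with positive real part.
\end{definition}

The condition on $A$ says that the limiting system is parabolic, which is the usual hypothesis for its local solvability \cite{Am}. The definition does not involve $F$, so it does not exclude pattern formation in the limiting system.

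\subsection{Main results and key ideas}

Assumption \ref{Ass} is in force in Theorems \ref{Conv}--\ref{Fail}.

\medskip

\textbf{Our first main result} is that Turing stability is sufficient for convergence. The linearisation of the singular part of \eqref{Sys} along $U$ is
\[
L_\eps:=\pa_t-D\Delta-\eps^{-1}B,\qquad B:=Q'(U(x,t)).
\]
Energy methods need a quadratic form which is compatible with both $B$ and $D$. We prove instead, from the spectral condition alone, that
\[
\|W\|_{W^{2,1}_p}+\eps^{-1}\|BW\|_{L^p}\le C\|L_\eps W\|_{L^p}
\]
with $C$ independent of $\eps$. For constant $B$ this is a Fourier multiplier estimate. Freezing a variable $B$ at a value $B_0$ produces the error $\eps^{-1}(B-B_0)W$, which is too large. It becomes small once the kernel of $B$ has been mapped onto that of $B_0$. By duality, sources in the range of $B$ then gain a factor $\eps$. Finally, the quadratic part of $Q$ has a cancellation, because $Q$ vanishes on $\M$.

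\begin{theorem}[Convergence and rate]\label{Conv}
Let $U_0\in C^2(\Ob;\mathcal B)$ with $\pa_\nu U_0=0$. Let $U$ be a classical solution of \eqref{Lim} on $[0,T]$ with values in $\Ms$. Then for all small $\eps$ the solution of \eqref{Sys} exists on $[0,T]$, and
\[
W^\eps(x,t):=U^\eps(x,t)-U(x,t)-Z(x,t/\eps)
\]
satisfies, for all $1<p<\infty$ and $\gamma<1$,
\begin{equation}\label{Rate}
\|W^\eps\|_{L^p(\Omega_T)}\le C_p\,\eps,\qquad \|W^\eps\|_{L^\infty(\Omega_T)}\le C_\gamma\,\eps^\gamma,\qquad \|W^\eps\|_{W^{2,1}_p(\Omega_T)}\le C_p .
\end{equation}
\end{theorem}

Limiting systems are mostly used to predict stable patterns, and for this purpose a bounded time interval is not enough. We call a steady state of \eqref{Lim} \emph{linearly stable} if the linearised problem, written out in \eqref{Lin}, is exponentially stable in $L^2(\Omega)$.

\begin{theorem}[Convergence for all times]\label{Long}
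In Theorem \ref{Conv}, suppose that $U$ is global, with values in $\Ms$, and converges in $C^2(\Ob)$ as $t\to\infty$ to a linearly stable steady state $U_*$ with values in $\Ms$. Let $\gamma<1$. Then for all small $\eps$ the solution $U^\eps$ is global and $\|W^\eps\|_{L^\infty(\Omega\times(0,\infty))}\le\eps^\gamma$.
\end{theorem}

\textbf{Our second main result} is that the condition cannot be dropped. Near a Turing unstable point, a wave packet of amplitude $\eps^k$ reaches a size independent of $k$ and $\eps$ within a time of order $\eps|\log\eps|$. A Baire argument turns this into a statement about initial data which do not depend on $\eps$. We set
\[
e_\eps(U_0):=\sup_{0\le t\le\sqrt\eps}\|U^\eps(t)-\phi_{t/\eps}(U_0)\|_{L^\infty(\Omega)},
\]
with $e_\eps(U_0)=\infty$ if $U^\eps$ does not exist on $[0,\sqrt\eps]$.

\begin{theorem}[Failure of the limit]\label{Fail}
Let $\mathcal X$ be the set of $U_0\in C^\infty(\Ob;\mathcal B)$ such that $\pa_\nu U_0=0$ and $\pi(U_0(x))\in\Mu$ for at least one $x\in\Omega$, with the $C^\infty$ topology. For all $U_0$ in a residual subset of $\mathcal X$,
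\[
\limsup_{\eps\to0}e_\eps(U_0)>0 .
\]
For such data there is no $T>0$ for which $U^\eps-Z(\cdot,t/\eps)$ converges uniformly on $\Omega_T$.
\end{theorem}

Oscillating limits were known when the reduced equation is backward parabolic, see Perthame--Skrzeczkowski \cite{PSk}. Section \ref{SecEx} gives a predator--prey model of the form \eqref{Switch} to which Theorem \ref{Fail} applies although its limiting system is parabolic at all nonnegative densities.

\medskip

\textbf{Our third main result} identifies the systems which arise as limits. Every limiting system has the form \eqref{Quasi} in local coordinates, and the converse holds too. The class \eqref{Quasi} contains all cross-diffusion systems $\pa_tu=\operatorname{div}(\sA(u)\na u)+f(u)$.

\begin{theorem}[All parabolic systems are limits]\label{Univ}
Let $\sA,\Gamma,f$ be smooth on $\R^n$, and let $-\sA$ be Hurwitz on a compact set $K\subset\R^n$. There is a system \eqref{Sys}, with only two distinct diffusion coefficients, whose critical manifold is a graph over the first $n$ components, whose limiting system is \eqref{Quasi}, and which is Turing stable over $K$. Hence every classical solution of \eqref{Quasi} with Neumann conditions and values in $K$ is a fast reaction limit, with the rates \eqref{Rate}.
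\end{theorem}

For the SKT system no artificial construction is needed, since the biological model is always Turing stable.

\begin{theorem}[The full SKT system]\label{SKTloc}
Let $u\ge0$ be a classical solution of \eqref{SKT} on $[0,T]$, and let $M_i>\max_{\Ob\times[0,T]}\sum_ja_{ij}u_j$. Consider \eqref{Switch}, \eqref{Choice} with Neumann conditions and data $v_0,z_0\in C^2(\Ob)$ such that $\pa_\nu v_0=\pa_\nu z_0=0$ and $v_0+z_0=u(0)$. For small $\eps$ its solution exists on $[0,T]$, and for all $p<\infty$ and $\gamma<1$
\[
\|v^\eps+z^\eps-u\|_{L^p(\Omega_T)}\le C_p\,\eps,\qquad\|v^\eps+z^\eps-u\|_{L^\infty(\Omega_T)}\le C_\gamma\,\eps^\gamma .
\]
\end{theorem}

The choice \eqref{Choice} presupposes a bound on $u$. To obtain a result which assumes nothing about the limit, we let the mobility of the excited states tend to infinity. We use the mass-action model
\begin{equation}\label{Mass}
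\left\{\begin{aligned}
\pa_tv_i&=d_i\Delta v_i+v_ig_i(v)-\frac1\eps\Big(\frac{v_i}M\sum_ja_{ij}v_j-z_i\Big),\\
\pa_tz_i&=M\Delta z_i+\frac1\eps\Big(\frac{v_i}M\sum_ja_{ij}v_j-z_i\Big),
\end{aligned}\right.
\qquad g_i(v)=r_i-\sum_jb_{ij}v_j,
\end{equation}
with $r_i,b_{ij}\ge0$ and Neumann conditions. In this model, only quiet individuals interact. The key observation is that $z_i$ splits into contributions of the pairs $(i,j)$, and that these are symmetric in $i$ and $j$. This reveals an entropy.

\begin{theorem}[Global derivation of the full SKT system]\label{SKTglob}
Suppose that $\mu_ia_{ij}=\mu_ja_{ji}$ for some $\mu_1,\dots,\mu_n>0$ and all $i,j$. Let $v_0,z_0\in C^2(\Ob)$ be nonnegative with $\pa_\nu v_0=\pa_\nu z_0=0$. Then \eqref{Mass} has a global nonnegative solution for all $\eps,M>0$. Every sequence of parameters with $M\to\infty$ and $\eps M\to0$ has a subsequence along which $v+z\to u$ in $L^1(\Omega_T)$ for all $T>0$. The limit $u$ is a global weak solution of \eqref{SKT} with initial value $v_0+z_0$, in the sense of Definition \ref{Weak}.
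\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The rate $\eps$ in \eqref{Rate} is optimal, see Remark \ref{Opt}.
\item The detailed balance condition in Theorem \ref{SKTglob} is automatic for two species with $a_{12},a_{21}>0$. Self-diffusion is allowed but not required. The existence of weak solutions of \eqref{SKT} is known \cite{CJ,CDJ}; the new statement is their derivation. Theorem \ref{SKTloc} needs no detailed balance.
\item If $A(\bar U)$ has an eigenvalue with negative real part, first-order perturbation theory in $\kappa$ gives $\bar U\in\Mu$. So the points outside $\Ms\cup\Mu$ are those of marginal stability. We make no claim about them.
\item Theorem \ref{Fail} concerns uniform convergence and instability at the initial time. It does not exclude convergence in a weaker topology.
\end{enumerate}
\end{remark}

Definition \ref{Def} is the parabolic analogue of the stability criterion for hyperbolic relaxation in Yong \cite{Yo}, where convergence is proved under stronger symmetriser conditions. The map between the kernels is Kato's transformation \cite{Ka}, and the use of high-order approximations to prove instability is due to Grenier \cite{Gr}. The proof of Theorem \ref{SKTglob} combines entropy and duality as in \cite{BPR}. That detailed balance in \eqref{SKT} reflects motion in pairs was observed, for a particle model, by Daus--Desvillettes--Dietert \cite{DDD}.

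\medskip

\noindent\textbf{Organisation of the paper.} Section \ref{Sec2} contains the linear estimates. Theorems \ref{Conv} and \ref{Long} are proved in Section \ref{Sec3}, and Theorem \ref{Fail} in Section \ref{Sec4}. Section \ref{Sec5} proves Theorems \ref{Univ} and \ref{SKTloc} and discusses examples. Section \ref{Sec6}, which is independent of the others, proves Theorem \ref{SKTglob}.

\medskip

\noindent\textbf{Notations.} Constants $C,c>0$ do not depend on $\eps$ and may vary between occurrences. We write $\|\cdot\|_p$ for the $L^p$ norm on the space-time cylinder under consideration. For $B=Q'(\bar U)$ and $P=P(\bar U)$ we put $B^\sharp:=(B+P)^{-1}(I-P)$. The matrices $P$ and $B^\sharp$ depend smoothly on $\bar U\in\M$, and
\[
BP=PB=0,\qquad BB^\sharp=B^\sharp B=I-P .
\]

\section{Uniform-in-$\eps$ linear estimates}\label{Sec2}

\subsection{The fast flow}

The following facts are classical \cite{Fe}. We include a short proof.

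\begin{lemma}\label{Flow}
The set $\mathcal B$ is open and $\pi$ is smooth. On compact subsets of $\mathcal B$, the map $\phi_\tau-\pi$ and each of its derivatives are $O(e^{-c\tau})$. For $X$ in such a set, the propagator of $\dot y=Q'(\phi_\tau(X))y$ from time $s$ to time $\tau$ is bounded uniformly in $0\le s\le\tau$. Moreover,
\begin{equation}\label{Null}
P(\bar U)Q''(\bar U)[w,w]=0\qquad\text{for }\bar U\in\M,\ w\in T_{\bar U}\M .
\end{equation}
\end{lemma}

\begin{proof}
Near $\bar U\in\M$ choose coordinates $(y,z)$ with $\M=\{z=0\}$. The flow reads $\dot y=\alpha(y,z)z$, $\dot z=\beta(y,z)z$, and $\beta$ is Hurwitz at $\bar U$. A quadratic Lyapunov function for $z$ shows that orbits starting close to $\bar U$ stay in the chart, satisfy $|z(\tau)|\le Ce^{-c\tau}|z(0)|$, and converge exponentially. Hence $\mathcal B$ is open, $\pi$ is continuous, and $|\phi_\tau-\pi|\le Ce^{-c\tau}$ locally uniformly.

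The matrices $e^{\tau Q'(\pi(X))}$, $\tau\ge0$, are bounded, and $Q'(\phi_\tau(X))-Q'(\pi(X))$ is integrable in $\tau$, both locally uniformly in $X$. Gr\"onwall's lemma bounds the propagator. By induction on the variational equations, every derivative of $\phi_\tau$ grows at most polynomially in $\tau$. Interpolation with the $C^0$ bound gives $\|\phi_{\tau+s}-\phi_\tau\|_{C^k}\le Ce^{-c\tau}$ on small balls, for $0\le s\le1$ and every $k$. Summation over unit time steps proves the claims on $\pi$.

For \eqref{Null}, differentiate $Q=0$ twice along a curve in $\M$ with velocity $w$, and apply $P$.
\end{proof}

\subsection{Maximal regularity via freezing of the kernel}

\begin{lemma}[Constant coefficients]\label{Const}
Let $K\subset\Ms$ be compact and $1<p<\infty$. There is $C$ such that, for all $B_0\in Q'(K)$, $\eps>0$, $t_0<t_1$ and $V\in W^{2,1}_p(\R^N\times(t_0,t_1))$ with $V(t_0)=0$,
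\[
\|\pa_tV\|_p+\|\na^2V\|_p+\eps^{-1}\|B_0V\|_p\le C\|\pa_tV-D\Delta V-\eps^{-1}B_0V\|_p .
\]
The same holds with $B_0^\top$ in place of $B_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Res}
\big|(\lambda+\kappa D-\mu B_0)^{-1}\big|\le\frac C{|\lambda|+\kappa}\qquad\text{for }\Re\lambda\ge0,\quad\kappa,\mu\ge0,\quad(\lambda,\kappa)\ne0 .
\end{equation}
By homogeneity we may take $|\lambda|+\kappa=1$. If \eqref{Res} is false, there are such parameters, points $\bar U_j\in K$ and unit vectors $w_j\in\mathbb C^m$ with $(\lambda_j+\kappa_jD-\mu_jQ'(\bar U_j))w_j\to0$. Along a subsequence they have limits $\lambda,\kappa,\bar U,w$ and $\mu\in[0,\infty]$.

Suppose $\mu<\infty$. Then $\lambda$ is an eigenvalue of $\mu Q'(\bar U)-\kappa D$. If $\kappa>0$, this matrix is Hurwitz. If $\kappa=0$, then $\lambda\neq0$, while all nonzero eigenvalues of $\mu Q'(\bar U)$ have negative real part. Both cases contradict $\Re\lambda\ge0$.

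Suppose $\mu=\infty$. Dividing by $\mu_j$ gives $w\in\ker Q'(\bar U)$. Applying $P(\bar U_j)$ before passing to the limit gives $\lambda w+\kappa A(\bar U)w=0$. This is impossible because $-A(\bar U)$ is Hurwitz. So \eqref{Res} holds.

Let $\mathcal R(\omega,\xi):=(i\omega+|\xi|^2D-\eps^{-1}B_0)^{-1}$. The identities $\pa_\omega\mathcal R=-i\mathcal R^2$ and $\pa_{\xi_j}\mathcal R=-2\xi_j\mathcal RD\mathcal R$ contain no factor $\eps^{-1}$. Hence \eqref{Res} gives
\[
|\pa_\omega^k\pa_\xi^\alpha\mathcal R|\le C_{k,\alpha}\,(|\omega|+|\xi|^2)^{-1-k-|\alpha|/2}.
\]
Thus each of the symbols $\mathsf m=\omega\mathcal R$ and $\mathsf m=\xi_j\xi_l\mathcal R$ satisfies $|\omega^k\xi^\alpha\pa_\omega^k\pa_\xi^\alpha\mathsf m|\le C_{k,\alpha}$. By the Marcinkiewicz theorem \cite[Chapter IV, \S6]{St}, they are multipliers on $L^p(\R^{N+1})$, uniformly in $\eps$ and $B_0$.

Suppose that $g:=\pa_tV-D\Delta V-\eps^{-1}B_0V$ lies in $C_c^\infty(\R^N\times(t_0,t_1))$. Extend $V$ by zero to $t<t_0$ and as a solution to $t>t_1$. For $\xi\ne0$ its spatial Fourier transform decays exponentially as $t\to\infty$, since $\eps^{-1}B_0-|\xi|^2D$ is Hurwitz. So its space-time Fourier transform is $\mathcal R\hat g$, and the bounds for $\pa_tV$ and $\na^2V$ follow. The bound for $\eps^{-1}B_0V$ then follows from the equation. General $g$ are reached by density, because for fixed $\eps$ the map $g\mapsto V$ is continuous from $L^p$ to $W^{2,1}_p$ on bounded time intervals. Finally, \eqref{Res} and the Hurwitz property are invariant under transposition.
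\end{proof}

\begin{proposition}[Uniform maximal regularity]\label{MR}
Let $K\subset\Ms$ be compact, $1<p<\infty$, $p'=p/(p-1)$ and $\max\{p,p',N+2\}<q<\infty$. Let $J=(t_0,t_1)$ have length at most $T$. Let $U\in C^{2,1}(\Ob\times\overline J;K)$ with $\pa_\nu U=0$, let $\sfb$ be a bounded measurable matrix field, and suppose $\|U\|_{C^{2,1}}+\|\sfb\|_q\le\Lambda$. Let $W\in W^{2,1}_p(\Omega\times J)$ satisfy $\pa_\nu W=0$ and $W(t_0)=0$. Then
\begin{equation}\label{MR1}
\|W\|_{W^{2,1}_p}+\eps^{-1}\|BW\|_p\le C\|(L_\eps-\sfb)W\|_p .
\end{equation}
If $(L_\eps-\sfb)W=Bh+f$ with $h,f\in L^p(\Omega\times J)$, then
\begin{equation}\label{MR2}
\|W\|_p\le C\big(\eps\|h\|_p+\|f\|_{L^1(J;L^p(\Omega))}\big).
\end{equation}
For given $\Omega,D,Q$, the constant depends only on $K,\Lambda,T,p,q$.
\end{proposition}

\begin{proof}
\textbf{Local estimate.} Write $P=P(U(x,t))$, and let $B_0,P_0$ be the values of $B,P$ at a point of $\Ob\times\overline J$. Suppose that $W$ is supported within a small distance $\varrho$ of this point. Put
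\[
S:=PP_0+(I-P)(I-P_0),\qquad V:=S^{-1}W .
\]
The matrix $S$ is bounded in $C^{2,1}$, satisfies $\pa_\nu S=0$, and equals $I+O(\varrho)$ on the support of $W$. Since $SP_0=PP_0$, we have $BSP_0=0$, and therefore
\[
S^{-1}BS-B_0=(S^{-1}BS-B_0)B_0^\sharp B_0 .
\]
It follows that $|(S^{-1}BS-B_0)V|\le C\varrho|B_0V|$ and $|BW|\le C|B_0V|$. Expanding $S^{-1}L_\eps(SV)$, we obtain
\begin{equation}\label{Frozen}
|\pa_tV-D\Delta V-\eps^{-1}B_0V|\le C|L_\eps W|+C\varrho\big(|\na^2V|+\eps^{-1}|B_0V|\big)+C\big(|V|+|\na V|\big).
\end{equation}
If the support of $W$ does not meet $\pa\Omega$, we extend $V$ by zero. If the freezing point lies on $\pa\Omega$, we use boundary normal coordinates $y$ which are orthonormal at that point. There the Laplacian is $\Delta_y+O(\varrho)\na_y^2+O(1)\na_y$, and the boundary condition is $\pa_{y_N}V=0$. The even reflection of $V$ then lies in $W^{2,1}_p(\R^N\times J)$ and satisfies \eqref{Frozen} in the new variables. In both cases we apply Lemma \ref{Const}. For $\varrho$ small, independently of $\eps$, the middle term of \eqref{Frozen} is absorbed, and
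\begin{equation}\label{Local}
\|W\|_{W^{2,1}_p}+\eps^{-1}\|BW\|_p\le C\big(\|L_\eps W\|_p+\|W\|_p+\|\na W\|_p\big).
\end{equation}

\textbf{Proof of \eqref{MR1}.} Take a finite smooth partition of unity $\chi_j(x,t)$ with supports of the two kinds above and with $\pa_\nu\chi_j=0$. It is obtained by normalising cut-off functions which do not depend on $y_N$ near the boundary. The commutators $[L_\eps,\chi_j]$ are of first order and do not contain $\eps$. Hence \eqref{Local} holds without restriction on the support, and also on each interval $(t_0,t)$ with $t\le t_1$.

Let $1/r=1/p-1/q$. Then $\|\sfb W\|_p\le\Lambda\|W\|_r$, and by compact embedding
\[
\|W\|_r+\|\na W\|_p\le\eta\|W\|_{W^{2,1}_p}+C_\eta\|W\|_p\qquad\text{for all }\eta>0 .
\]
Here $C_\eta$ does not depend on $t$, because $W$ extends by zero to $(t-T,t)$. Let $X(t)$ be the $p$-th power of the left-hand side of \eqref{MR1} on $(t_0,t)$. Since $\|W(s)\|^p_{L^p(\Omega)}\le T^{p-1}X(s)$, we get $X(t)\le C\|(L_\eps-\sfb)W\|_p^p+C\int_{t_0}^tX$. Gr\"onwall's lemma gives \eqref{MR1}.

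\textbf{Proof of \eqref{MR2}.} For $\psi\in L^{p'}(\Omega\times J)$, standard linear theory gives a solution $\varphi\in W^{2,1}_{p'}$ of
\[
-\pa_t\varphi-D\Delta\varphi-\eps^{-1}B^\top\varphi-\sfb^\top\varphi=\psi,\qquad\pa_\nu\varphi=0,\qquad\varphi(t_1)=0 .
\]
After reversing time, the proof of \eqref{MR1} applies with $B^\top,P^\top,p'$ in place of $B,P,p$. Hence $\sup_t\|\varphi(t)\|_{L^{p'}(\Omega)}+\eps^{-1}\|B^\top\varphi\|_{p'}\le C\|\psi\|_{p'}$. The identity $\iint W\cdot\psi=\iint(h\cdot B^\top\varphi+f\cdot\varphi)$ now gives \eqref{MR2}.
\end{proof}

\section{Convergence rate}\label{Sec3}

In this section $W=W^\eps$, the layer $Z$ is evaluated at $\tau=t/\eps$, and $B,P,B^\sharp$ are evaluated at $U(x,t)$. We have $W(0)=0$ and $\pa_\nu W=0$. We use the interpolation inequality \cite[Chapter II, Lemma 3.3]{LSU}
\begin{equation}\label{GN}
\|W\|_\infty\le C\|W\|_{W^{2,1}_p}^{\vartheta}\|W\|_p^{1-\vartheta},\qquad\vartheta=\frac{N+2}{2p}<1 .
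\end{equation}
Its constant on $\Omega_t$ is uniform in $t\le T$, since $W$ extends by zero to negative times.

\subsection{Bounded time intervals}

\begin{lemma}[Error equation]\label{Err}
Let $\eps\le1$ and $R:=\pa_tU-D\Delta U-F(U)$. Wherever $|W|\le\sqrt\eps$, we have $L_\eps W=-R+\mathcal N+\mathcal I$, with
\begin{gather}
|R|\le C,\qquad|\mathcal N|\le C\big(|W|+\eps^{-1}|W|^2\big)\le C,\qquad|\mathcal I|\le Ce^{-ct/\eps}\big(1+\eps^{-1}|W|\big),\label{Err1}\\
P\mathcal N=PF'(U)W+\tfrac12PQ''(U)\big[H^\eps,(I+P)W\big]+O\big(|W|^2+\eps^{-1}|W|^3\big),\label{Err2}
\end{gather}
where $H^\eps:=\eps^{-1}(I-P)W=\eps^{-1}B^\sharp BW$. Moreover, there are $h$ and $\sfb$ such that
\begin{equation}\label{Err3}
(L_\eps-\sfb)W=Bh+P\mathcal I,\qquad|h|\le C|L_\eps W|,\qquad|\sfb|\le C\big(1+\eps^{-1}|BW|\big).
\end{equation}
The constants depend on $U$ only through its $C^{2,1}$ norm and a compact subset of $\M$ containing its range.
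\end{lemma}

\begin{proof}
We have $\pa_tZ=\eps^{-1}Q(U(0)+Z)$ and $Q(U(0))=0$. So the equation holds with
\begin{align*}
\mathcal N&:=\eps^{-1}\big(Q(U+W)-BW\big)+F(U+W)-F(U),\\
\mathcal I&:=\eps^{-1}\big(Q(U+W+Z)-Q(U+W)-Q(U(0)+Z)+Q(U(0))\big)\\
&\qquad+F(U+W+Z)-F(U+W)+D\Delta Z .
\end{align*}
The second difference of $Q$ in $\mathcal I$ is bounded by $C|Z|\,|U+W-U(0)|\le C|Z|(t+|W|)$. Lemma \ref{Flow} gives $|Z|+|\Delta Z|\le Ce^{-ct/\eps}$. After decreasing $c$, this proves the bound for $\mathcal I$.

The bound for $\mathcal N$ is Taylor's formula with $Q(U)=0$. So is \eqref{Err2}, because \eqref{Null} yields
\[
PQ''(U)[W,W]=PQ''(U)[W-PW,W+PW].
\]
By \eqref{Err2}, $|P\mathcal N|\le C(1+\eps^{-1}|BW|)|W|$. We put $\sfb:=(P\mathcal N)W^\top/|W|^2$, with $\sfb=0$ where $W=0$, and $h:=B^\sharp L_\eps W$. The limiting system says that $PR=0$. Hence $L_\eps W=(I-P)L_\eps W+P\mathcal N+P\mathcal I$, which is \eqref{Err3}.
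\end{proof}

\begin{proof}[Proof of Theorem \ref{Conv}]
Let $t_1\in(0,T]$ be any time such that $U^\eps$ exists on $[0,t_1]$ and $|W|\le\sqrt\eps$ on $\Omega_{t_1}$. The constants below do not depend on $t_1$.

\textbf{Uniform regularity.} For $1<p<\infty$ and $t\le t_1$ let $X(t):=\|L_\eps W\|^p_{L^p(\Omega_t)}$. By \eqref{MR1} with $\sfb=0$,
\[
\|W(t)\|_{L^p(\Omega)}^p\le t^{p-1}\|\pa_tW\|^p_{L^p(\Omega_t)}\le Ct^{p-1}X(t).
\]
Inserting this into \eqref{Err1} gives
\[
X(t)\le Ct+C\int_0^t\eps^{-p}s^{p-1}e^{-cps/\eps}X(s)\,ds .
\]
The integral of the kernel over $(0,\infty)$ does not depend on $\eps$. So Gr\"onwall's lemma gives $X(t)\le Ct$. Hence, on $\Omega_{t_1}$ and for every $1<p<\infty$,
\begin{equation}\label{Step1}
\|L_\eps W\|_p+\|W\|_{W^{2,1}_p}+\eps^{-1}\|BW\|_p\le C_p,\qquad\|W(t)\|_{L^p(\Omega)}\le C_p\,t .
\end{equation}

\textbf{The rate.} By \eqref{Step1}, the functions $h$ and $\sfb$ in \eqref{Err3} are bounded in $L^q(\Omega_{t_1})$ for every $q<\infty$, uniformly in $\eps$. Also,
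\[
\int_0^{t_1}\|\mathcal I(t)\|_{L^p(\Omega)}\,dt\le C\int_0^\infty e^{-ct/\eps}\Big(1+\frac t\eps\Big)dt\le C\eps .
\]
Therefore \eqref{MR2} gives $\|W\|_p\le C_p\eps$. Then \eqref{GN}, with $p$ large, gives $\|W\|_\infty\le C_\gamma\eps^\gamma$ for every $\gamma<1$.

\textbf{Continuation.} Take $\gamma=3/4$. For small $\eps$, the hypothesis $|W|\le\sqrt\eps$ on $\Omega_{t_1}$ implies $|W|\le\frac12\sqrt\eps$ there. Since $W$ is continuous, $W(0)=0$, and bounded solutions can be continued, we may take $t_1=T$.
\end{proof}

\begin{remark}[Optimality]\label{Opt}
Suppose $R\not\equiv0$, and choose $\psi\in C_c^\infty(\Omega_T)$ with $\iint R\cdot\psi\neq0$. By \eqref{Sys} and \eqref{Rate}, $\eps^{-1}\iint Q(U^\eps)\cdot\psi\to\iint R\cdot\psi$. Now $|Q(U^\eps)|\le C(|W|+|Z|)$, and $Z$ is exponentially small on the support of $\psi$. Hence $\|W\|_{L^1(\Omega_T)}\ge c\eps$ for small $\eps$.
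\end{remark}

\subsection{Stable patterns}

The limiting system says that $\pa_tU-D\Delta U-F(U)=Q'(U)H$ with $H=B^\sharp R$. We linearise this identity at a steady state $U_*$ and apply $P_*:=P(U_*)$. The result is
\begin{equation}\label{Lin}
V\in T_{U_*}\M,\qquad\pa_tV=P_*\big(D\Delta V+F'(U_*)V+Q''(U_*)[H_*,V]\big),\qquad\pa_\nu V=0,
\end{equation}
where $H_*=B_*^\sharp R_*$ and $R_*=-D\Delta U_*-F(U_*)$. Linear stability means that the $W^{2,1}_2$ solutions of \eqref{Lin} satisfy $\|V(t)\|_{L^2(\Omega)}\le Ce^{-c(t-s)}\|V(s)\|_{L^2(\Omega)}$ for $s\le t$.

\begin{proof}[Proof of Theorem \ref{Long}]
By hypothesis $U$ takes values in a compact subset of $\Ms$ and is bounded in $C^{2,1}$. By \eqref{Lim}, $\pa_tU\to0$ uniformly as $t\to\infty$. We may assume $\gamma>1/2$. Fix $\beta\in(\gamma,1)$ and $p>2(N+2)$ with $\beta(1-\vartheta)>\gamma$. Write $\|\cdot\|_{p,s}$ for the $L^p$ norm on $\Omega\times(s-1,s)$. Let $t_\eps$ be the supremum of the times $t$ such that $U^\eps$ exists on $[0,t]$ and
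\[
|W|\le\sqrt\eps\ \text{ on }\Omega_t,\qquad\|W\|_{p,s}\le\eps^\beta\ \text{ for }1\le s\le t .
\]
By Theorem \ref{Conv}, $t_\eps\to\infty$ as $\eps\to0$.

For $1\le t\le t_\eps$ the term $\mathcal I$ is exponentially small, so $|L_\eps W|\le C$. We apply \eqref{MR1} on $(s-2,s)$ to the product of $W$ and a cut-off function in time. This gives
\begin{equation}\label{Window}
\|W\|_{W^{2,1}_p(\Omega\times(s-1,s))}+\eps^{-1}\|BW\|_{p,s}\le C\qquad\text{for }3\le s\le t_\eps .
\end{equation}
By \eqref{GN} and Theorem \ref{Conv}, $|W|\le\eps^\gamma$ on $\Omega_{t_\eps}$ for small $\eps$. It remains to show that $t_\eps=\infty$ for small $\eps$. Suppose not. Then $\|W\|_{p,t_\eps}=\eps^\beta$ along a sequence $\eps\to0$. We shift time so that $t_\eps$ becomes $0$, and put $V^\eps:=\eps^{-\beta}W$.

\textbf{Compactness.} Fix $k\in\mathbb N$ and a smooth $\zeta(t)$ with $\zeta=0$ for $t\le-k-1$ and $\zeta=1$ for $t\ge-k$. By \eqref{Err3}, $\zeta V^\eps=V_1+V_2$ on $(-k-1,0)$, where $V_1,V_2$ have zero initial and Neumann data and
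\[
L_\eps V_1=\eps^{-\beta}\zeta Bh,\qquad L_\eps V_2=\zeta\big(\sfb V^\eps+\eps^{-\beta}P\mathcal I\big)+\zeta'V^\eps .
\]
By \eqref{MR2}, $\|V_1\|_p\le C_k\eps^{1-\beta}$. By \eqref{Window}, $L_\eps V_2$ is bounded in $L^{p/2}$. So by \eqref{MR1}, $V_2$ is bounded in $W^{2,1}_{p/2}$, which embeds compactly into $L^\infty$. A subsequence of $V^\eps$ therefore converges in $L^p(\Omega\times(-k,0))$, for every $k$, to a function $V\in W^{2,1}_{p/2}$ with $\pa_\nu V=0$. It satisfies
\begin{equation}\label{Norm}
\|V\|_{p,0}=1,\qquad\|V\|_{p,s}\le1\quad\text{for all }s\le0 .
\end{equation}
By \eqref{Window}, $BV^\eps\to0$, so $V\in T_{U_*}\M$.

\textbf{The equation for $V$.} On $(-k,0)$ we have $W\rightharpoonup0$ in $W^{2,1}_p$. Also $\mathcal N+\mathcal I\to0$ uniformly, since $\gamma>1/2$. The error equation gives $\eps^{-1}BW\rightharpoonup R_*$, hence $H^\eps\rightharpoonup H_*$ in $L^p$. Applying $\eps^{-\beta}P$ to the error equation and using \eqref{Err2}, we get
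\[
P(\pa_tV^\eps-D\Delta V^\eps)=PF'(U)V^\eps+\tfrac12PQ''(U)\big[H^\eps,(I+P)V^\eps\big]+o(1)\quad\text{in }L^p .
\]
Since $P\to P_*$ in $C^{2,1}$ and $V^\eps\to V$ strongly, we can pass to the limit in distributions. So $V$ solves \eqref{Lin} on $(-\infty,0]$. Linear stability and the second part of \eqref{Norm} force $V=0$. This contradicts the first part.
\end{proof}

\section{Failure of the fast reaction limit}\label{Sec4}

Fix $U_0\in\mathcal X$. After a translation, $0\in\Omega$ and $\pi(U_0(0))\in\Mu$. We use the variables $y=x/\sqrt\eps$ and $\tau=t/\eps$. In this section
\[
B(\tau):=Q'(\phi_\tau(U_0(0))),\qquad B_\infty:=Q'(\pi(U_0(0))),
\]
so that $|B(\tau)-B_\infty|\le Ce^{-c\tau}$. Let $\sigma>0$ be the supremum over $\kappa\ge0$ of the real parts of the eigenvalues of $B_\infty-\kappa D$. These real parts tend to $-\infty$ as $\kappa\to\infty$. So the supremum is attained, by an eigenvalue $\lambda$ at some $\kappa=|\xi|^2$ with $\xi\in\R^N\setminus\{0\}$.

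\subsection{Linear growth and localisation}

\begin{lemma}\label{Growth}
(i) For each $\sigma'>\sigma$, the propagator of $\pa_\tau-D\Delta_y-B(\tau)$ on $L^\infty(\R^N)$ from time $s$ to time $\tau\ge s\ge0$ has norm at most $C_{\sigma'}e^{\sigma'(\tau-s)}$.

(ii) The equation $\dot w=(B(\tau)-|\xi|^2D)w$ has a complex solution with $2c_1e^{\sigma\tau}\le|w(\tau)|\le e^{\sigma\tau}$ for all $\tau\ge0$ and some $c_1>0$.
\end{lemma}

\begin{proof}
(i) By Gr\"onwall's lemma it suffices to treat $B_\infty$. Let $\sigma<\sigma''<\sigma'$. Then, for a small $c>0$,
\[
|e^{\tau(B_\infty-|\eta|^2D)}|\le Ce^{\sigma''\tau-c|\eta|^2\tau}\qquad(\eta\in\R^N,\ \tau\ge0).
\]
For large $\eta$ this is the energy estimate, and for bounded $\eta$ it follows from Cauchy's formula and compactness. By Duhamel's formula, each derivative in $\eta$ costs at most a factor $C(1+\tau)(1+|\eta|)$. For $\tau\ge1$ the $H^N$ norm of the symbol, which bounds the $L^1$ norm of the kernel, is thus at most $Ce^{\sigma'\tau}$. For $\tau\le1$ we regard $B_\infty$ as a bounded perturbation of the heat semigroup.

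(ii) Let $G:=B_\infty-|\xi|^2D-\lambda$, and let $z_\infty$ be a unit vector in $\ker G$. The spectrum of $G$ lies in the closed left half-plane. Let $\Pi$ be the spectral projection for its imaginary eigenvalues, and $E:=B-B_\infty$. Consider
\[
z(\tau)=z_\infty+\int_{\tau_0}^\tau e^{(\tau-s)G}(I-\Pi)E(s)z(s)\,ds-\int_\tau^\infty e^{(\tau-s)G}\,\Pi E(s)z(s)\,ds .
\]
Here $E$ decays exponentially and $e^{sG}\Pi$ grows at most polynomially in $|s|$. So for large $\tau_0$ the integral operator has norm at most $1/3$ on $L^\infty(\tau_0,\infty)$, and there is a solution with $|z-z_\infty|\le1/2$. We take for $w$ a multiple of $e^{\lambda\tau}z$, continued as a solution to $[0,\tau_0]$.
\end{proof}

\begin{lemma}\label{Loc}
Let $W$ be continuous on $\{|y-y_0|\le L\}\times[0,\tau_*]$ and of class $C^{2,1}$ for $\tau>0$. Suppose that on this cylinder
\[
W(\cdot,0)=0,\qquad|W|\le\Lambda,\qquad|\pa_\tau W-D\Delta_yW|\le\Lambda|W|+\eta .
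\]
Then $|W(y_0,\tau)|\le Ce^{C\tau}(\eta+e^{-L})$, with $C$ depending only on $\Lambda,D,N,m$.
\end{lemma}

\begin{proof}
Let $\overline w:=e^{C\tau}\big(\eta+\Lambda\exp(\sqrt{1+|y-y_0|^2}-L)\big)$. For large $C$ we have $\pa_\tau\overline w-D_{ii}\Delta\overline w>\sqrt m\,\Lambda\overline w+\eta$ for all $i$. Also $|W_i|<\overline w$ on the parabolic boundary. At a first point where some $\pm W_i$ touches $\overline w$ we would have $|W|\le\sqrt m\,\overline w$ and $(\pa_\tau-D_{ii}\Delta)(\overline w\mp W_i)\le0$, which is impossible.
\end{proof}

\subsection{Nonlinear instability}

Let $\chi\in C_c^\infty(\R^N;[0,1])$ be supported in the unit ball, with $\chi=1$ near $0$. Put $\rho:=\eps^{-1/4}$. For $k\in\mathbb N$, $k\ge1$, define
\[
W_L(y,\tau):=\eps^k\chi(y/\rho)\Re\big(w(\tau)e^{i\xi\cdot y}\big),\qquad\widetilde U_0^{\eps,k}(x):=U_0(x)+W_L(x/\sqrt\eps,0).
\]
For small $\eps$ we have $\widetilde U_0^{\eps,k}\in\mathcal X$ and $\|\widetilde U_0^{\eps,k}-U_0\|_{C^j}\le C_j\eps^{k-j/2}$.

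\begin{lemma}\label{Inst}
There is $\delta=\delta(U_0)>0$, independent of $k$, such that for every $k$
\[
\max\big\{e_\eps(U_0),e_\eps(\widetilde U_0^{\eps,k})\big\}>\delta\qquad\text{for all sufficiently small }\eps .
\]
\end{lemma}

\begin{proof}
The numbers $\delta,\delta_0\in(0,1]$ are chosen below. Let $a(\tau):=\eps^ke^{\sigma\tau}$, and define $\tau_*$ by $a(\tau_*)=\delta_0$. For small $\eps$, $0<\tau_*\le(k/\sigma)|\log\eps|\le\eps^{-1/2}$. Suppose that both errors are at most $\delta$. Then the two solutions $U^\eps,\widetilde U^\eps$ are bounded for $\tau\le\tau_*$ by a constant independent of $k$ and $\eps$. Put $W:=\widetilde U^\eps-U^\eps$. All estimates below are for $\tau\le\tau_*$ and small $\eps$.

\textbf{The reference solution.} We claim that
\begin{equation}\label{Ref}
|Q'(U^\eps)-B(\tau)|\le C\eps^{1/4}\qquad\text{for }|y|\le3\rho .
\end{equation}
Insert $Y=\sum_{j=0}^l\eps^jY_j(x,\tau)$ into $\pa_\tau Y=Q(Y)+\eps(D\Delta_xY+F(Y))$, $Y(\cdot,0)=U_0$, and match powers of $\eps$. Then $Y_0=\phi_\tau(U_0)$. For $j\ge1$, $Y_j(\cdot,0)=0$, and $\pa_\tau Y_j-Q'(Y_0)Y_j$ equals $D\Delta_xY_{j-1}$ plus a polynomial in $Y_1,\dots,Y_{j-1}$ with coefficients smooth in $Y_0$. By Lemma \ref{Flow} and induction, every $x$-derivative of every $Y_j$ grows at most polynomially in $\tau$.

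Since $\tau_*=O(|\log\eps|)$, it follows that $|Y-Y_0|\le\sqrt\eps$ and that $Y$ solves the equation up to an error of at most $\eps^l$. We apply Lemma \ref{Loc} to $U^\eps-Y$ with $L=\rho$. It gives $|U^\eps-Y|\le Ce^{C\tau_*}(\eps^l+e^{-\rho})$ for $|y|\le3\rho$, with $C$ independent of $l$. For $l$ large in terms of $k$, this is at most $\eps$. As $|x|\le3\eps^{1/4}$ in this region, \eqref{Ref} follows from Lemma \ref{Flow}.

\textbf{Localisation.} We have $|\pa_\tau W-D\Delta_yW|\le C|W|$, and $W(\cdot,0)$ is supported in $|y|\le\rho$. Lemma \ref{Loc} with $L=\rho/2$, followed by the interior gradient estimate for the heat equation, gives
\[
|W|+|\na_yW|\le\eps^{k+1}\qquad\text{for }2\rho\le|y|\le3\rho .
\]
Let $\overline W:=\zeta(y/\rho)W$, where $\zeta$ is a cut-off function equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. By \eqref{Ref}, on all of $\R^N$,
\[
|(\pa_\tau-D\Delta_y-B(\tau))\overline W|\le C_0|\overline W|^2+C\eps^{1/4}|\overline W|+C\eps^{k+1},
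\]
with $C_0$ independent of $k$. By Lemma \ref{Growth}(ii),
\[
|(\pa_\tau-D\Delta_y-B(\tau))W_L|\le C\eps^{1/4}a(\tau),\qquad c_1a(\tau)\le\|W_L(\tau)\|_{L^\infty}\le a(\tau).
\]

\textbf{Growth.} We have $\overline W(0)=W_L(0)$. Suppose $\|\overline W(s)\|_{L^\infty}\le2a(s)$ for $s\le\tau$. We use Duhamel's formula and Lemma \ref{Growth}(i), with $\sigma'=3\sigma/2$ for the quadratic term and $\sigma'=\sigma+\sigma/(8k)$ for the other terms. Since $e^{\sigma\tau_*/(8k)}\le\eps^{-1/8}$, this gives
\[
\|\overline W(\tau)-W_L(\tau)\|_{L^\infty}\le C_1a(\tau)^2+C_k\eps^{1/8}a(\tau),
\]
with $C_1$ independent of $k$. Choose $\delta_0:=\min\{1,c_1/(4C_1)\}$. For small $\eps$ the right-hand side is at most $\frac{c_1}2a(\tau)\le\frac14a(\tau)$. By continuity the estimate holds up to $\tau_*$, and so $\|W(\tau_*)\|_{L^\infty}\ge c_1\delta_0/2$. On the other hand, our hypothesis and Lemma \ref{Flow} give $\|W(\tau_*)\|_{L^\infty}\le2\delta+C\eps^k$. For $\delta:=c_1\delta_0/8$ this is a contradiction.
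\end{proof}

\begin{proof}[Proof of Theorem \ref{Fail}]
The sets $\mathcal B\subset\R^m$ and $\Mu\subset\M$ are open. So $\mathcal X$ is open in a Fr\'echet space, and is a Baire space. By continuous dependence of bounded solutions on their data, the sets
\[
E_{j,l}:=\{U_0\in\mathcal X:\ e_\eps(U_0)\le1/j\text{ for all }\eps\le1/l\}
\]
are closed in $\mathcal X$. Hence the union of their boundaries is meagre.

Let $e_\eps(U_0)\to0$. Choose $j$ with $1/j\le\delta(U_0)$, and then $l$ with $U_0\in E_{j,l}$. Any neighbourhood of $U_0$ contains $\widetilde U_0^{\eps,k}$ if $k$ is large and $\eps$ is small. By Lemma \ref{Inst}, these data do not belong to $E_{j,l}$. So $U_0\in\pa E_{j,l}$, which proves the first claim.

If $U^\eps-Z(\cdot,t/\eps)$ converges uniformly on $\Omega_T$, its limit is uniformly continuous and equals $\pi(U_0)$ at $t=0$. This implies $e_\eps(U_0)\to0$ and proves the second claim.
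\end{proof}

\section{On the limiting systems}\label{Sec5}

\subsection{Two-state switching and the SKT system}

In \eqref{Switch} we pass to the variables $u_i$ and $m_i:=\dl_iv_i+\du_iz_i$. Omitting the slow reactions, the system reads
\[
\pa_tu_i=\Delta m_i,\qquad\pa_tm_i=\Delta\big((\dl_i+\du_i)m_i-\dl_i\du_iu_i\big)+\frac{\omega_i}\eps\big(p_i(u)u_i-m_i\big).
\]
The operator $A$ is represented by $\sA_{ij}=p_i\delta_{ij}+u_i\pa_jp_i$. An eigenvector $(\hat u,\hat m)$ of $Q'-\kappa D$ with eigenvalue $\lambda$ satisfies $\kappa\hat m=-\lambda\hat u$. Eliminating $\hat m$, we see that for $\kappa>0$ the number $\lambda$ is an eigenvalue if and only if some $\hat u\ne0$ solves
\begin{equation}\label{Disp}
\Big(\omega_i^{-1}(\lambda+\kappa\dl_i)(\lambda+\kappa\du_i)+\lambda\Big)\hat u_i+\kappa(\sA\hat u)_i=0,\qquad i=1,\dots,n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{SKTloc}]
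The layer $Z$ does not contribute to $v+z$. By Theorem \ref{Conv} it suffices to prove Turing stability at each value $u$ of the solution. There $u\ge0$ and $\dl_i\le p_i\le\du_i$. The quadratic polynomial
\[
q_i(\lambda):=\omega_i^{-1}(\lambda+\kappa\dl_i)(\lambda+\kappa\du_i)+\lambda+\kappa p_i
\]
has positive coefficients, and $q_i(-\kappa p_i)\le0$. So its roots are real and negative, and therefore
\[
|q_i(\lambda)|\ge q_i(0)\ge\kappa p_i\qquad\text{for }\Re\lambda\ge0 .
\]
Also $|\lambda+p_i|\ge p_i$ for such $\lambda$. Hence, if $\Re\lambda\ge0$ and $\hat u$ solves either \eqref{Disp} or $(\lambda+\sA)\hat u=0$, then
\[
p_i|\hat u_i|\le u_i\sum_ja_{ij}|\hat u_j|\qquad\text{for all }i .
\]
In particular $\hat u_i=0$ whenever $u_i=0$. If $\hat u\ne0$, choose $i$ which maximises $|\hat u_i|/u_i$ among the indices with $u_i>0$. The last inequality gives $p_i\le\sum_ja_{ij}u_j=p_i-d_i$, which is false.
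\end{proof}

\subsection{General parabolic systems}

\begin{lemma}\label{Quad}
Let $0<\dl<\du$, $\kappa>0$ and $\Re\alpha>0$. Both roots $\lambda$ of
\begin{equation}\label{Disp2}
(\lambda+\kappa\dl)(\lambda+\kappa\du)+\lambda+\kappa\alpha=0
\end{equation}
have negative real part if
\begin{equation}\label{Crit}
\kappa^2(\Im\alpha)^2<(1+\kappa\dl+\kappa\du)^2\big(\kappa^2\dl\,\du+\kappa\Re\alpha\big).
\end{equation}
One root has positive real part if the opposite strict inequality holds. If $4\du\Re\alpha\ge(\Im\alpha)^2$, then \eqref{Crit} holds for all $\kappa>0$.
\end{lemma}

\begin{proof}
Write \eqref{Disp2} as $\lambda^2+a\lambda+b+ic=0$ with $a,b>0$ and $c\in\R$. The roots are $-a/2\pm\sqrt\zeta$, where $\zeta=a^2/4-b-ic$. Since $2(\Re\sqrt\zeta)^2=|\zeta|+\Re\zeta$, the number $|\Re\sqrt\zeta|-a/2$ has the sign of $|\zeta|-(a^2/4+b)$. This is the sign of $c^2-a^2b$. The last claim follows from $(1+\kappa\dl+\kappa\du)^2>4\kappa\du$.
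\end{proof}

\begin{proof}[Proof of Theorem \ref{Univ}]
We may assume that $\Gamma(u)$ is symmetric. Choose $M>1$ such that $4M\Re\alpha\ge(\Im\alpha)^2$ for all eigenvalues $\alpha$ of $\sA(u)$, $u\in K$. Let $m=2n+n(n+1)/2$ and
\[
\Theta(u):=\big(u,(u_ju_l)_{j\le l}\big),\qquad\Psi(u):=(u,\Theta(u))\in\R^m,\qquad D:=\operatorname{diag}(I_n,MI_{m-n}).
\]
For each $u$, the vectors $\pa_j\Theta$ and $\pa_j\pa_l\Theta$, $j\le l$, form a basis of $\R^{m-n}$. So there is a unique smooth matrix $\ell_2(u)$ with
\[
\ell_2\Theta'=\frac{\sA-I}{M-1},\qquad\ell_2\Theta''=\frac\Gamma M .
\]
Then $\ell:=(I-\ell_2\Theta',\ell_2)$ satisfies $\ell\Psi'=I$, $\ell D\Psi'=\sA$ and $\ell D\Psi''=\Gamma$. For $U\in\R^m$ with first $n$ components $u$, define
\[
Q(U):=-\big(I-\Psi'(u)\ell(u)\big)\big(U-\Psi(u)\big),\qquad F(U):=\Psi'(u)f(u).
\]
On $\M:=\Psi(\R^n)$ we have $Q=0$ and $Q'=-(I-\Psi'\ell)$. So Assumption \ref{Ass} holds with $P=\Psi'\ell$, and the limiting system is \eqref{Quasi}.

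Let $u\in K$ and $\kappa>0$. Suppose $(Q'-\kappa D)V=\lambda V$ with $V\ne0$ and $\Re\lambda\ge0$. Put $s:=\lambda+1$ and $\hat u:=\ell V$. Then $(s+\kappa D)V=\Psi'\hat u$, so $\hat u\ne0$. The matrix $D$ has only the eigenvalues $1$ and $M$, whence
\[
\big(s+\kappa(1+M)-\kappa D\big)(s+\kappa D)=(s+\kappa)(s+\kappa M)I .
\]
Applying this identity to $V$, and then applying $\ell$, gives
\[
\big(s+\kappa(1+M)\big)\hat u-\kappa\sA\hat u=(s+\kappa)(s+\kappa M)\hat u .
\]
This is \eqref{Disp2} with $\dl=1$, $\du=M$ and an eigenvalue $\alpha$ of $\sA(u)$. It contradicts Lemma \ref{Quad}. Hence $\Psi(K)\subset\Ms$, and Theorem \ref{Conv} applies with $U_0=\Psi(u(0))$.
\end{proof}

\subsection{Two examples}\label{SecEx}

\textbf{Autotoxicity.} In the model of \cite{MSTT} the unknown is $(R_1,R_2,S)$, and $Q=(f(S)R_1-g(S)R_2)(-1,1,0)$ with $f\ge0$ and $g>0$. The matrix $Q'-\kappa D$ is block triangular, with diagonal blocks $-\kappa d_S$ and
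\[
\begin{pmatrix}-f-\kappa d_{R_1}&g\\ f&-g-\kappa d_{R_2}\end{pmatrix}.
\]
This block has negative trace and positive determinant. The matrix $\sA$ is triangular with positive diagonal. So for smooth $f$ and $g$ the model is Turing stable, and Theorem \ref{Long} applies to its linearly stable vegetation patterns.

\medskip

\noindent\textbf{A parabolic formal limit which is not attained.} In \eqref{Switch} take $n=2$, $\dl_i=1$, $\du_i=3$, $\omega_i=1$ and
\[
\theta_1(u)=\psi(u_2),\qquad\theta_2(u)=1-\psi(u_1),\qquad\psi(s)=\frac{s^{14}}{1+s^{14}} .
\]
The prey $u_1$ speeds up in the presence of predators, and the predator $u_2$ slows down in the presence of prey. For all $u\ge0$ we have $\operatorname{tr}\sA\ge2$ and
\[
\det\sA=p_1p_2+4u_1u_2\psi'(u_1)\psi'(u_2)\ge1,
\]
so the limiting system \eqref{Lap} is parabolic. The relation \eqref{Disp} reduces to \eqref{Disp2}, with $\alpha$ an eigenvalue of $\sA$. At $u=(1,1)$ these eigenvalues are $2\pm7i$. For $\kappa=1/4$, the left-hand side of \eqref{Crit} is $49/16$ and the right-hand side is $44/16$. So this point is Turing unstable. By Theorem \ref{Fail}, uniform convergence fails for generic smooth data whose densities come close to $(1,1)$ somewhere.

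The same limiting system arises from \eqref{Switch} with $\dl_i=1$, $\du_i=M\ge3$, $\omega_i=1$ and $\theta_i=(p_i-1)/(M-1)$. By Lemma \ref{Quad}, this model is Turing stable on any given compact set of nonnegative densities if $M$ is large. The validity of a fast reaction limit therefore cannot be read off from the limiting system.

\section{Global derivation of the SKT system}\label{Sec6}

\begin{definition}[Weak solution]\label{Weak}
Let $p_i(u)=d_i+\sum_ja_{ij}u_j$. A nonnegative function $u$ is a global weak solution of \eqref{SKT} with initial value $u_0$ if $u_i\in L^2(\Omega_T)$ and $\sqrt{u_i},\,a_{ij}\sqrt{u_iu_j}\in L^2(0,T;H^1(\Omega))$ for all $T,i,j$, and if
\[
\int_0^\infty\!\!\int_\Omega\Big(-u_i\pa_t\varphi+\na\big(p_i(u)u_i\big)\cdot\na\varphi-u_ig_i(u)\varphi\Big)=\int_\Omega u_{0,i}\,\varphi(0)
\]
for all $i$ and all $\varphi\in C_c^1(\Ob\times[0,\infty))$.
\end{definition}

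\subsection{Uniform bounds via pair densities}

The nonlinearities of \eqref{Mass} are locally Lipschitz, quasi-positive and at most quadratic, and their sum is bounded above by a linear function. Such systems have a unique global nonnegative classical solution for bounded nonnegative data, in every dimension \cite[Theorem 1.1]{FMT}.

Below, $M\ge1$, $\eps M\le1$, constants are independent of $\eps$ and $M$, and $\iint$ is the integral over $\Omega_T$. A species whose data vanish identically stays zero, and we discard it. By the strong maximum principle, $v_i>0$ on $\Ob\times(0,\infty)$.

Define $w_{ij}$ and $\tilde z_i$, with Neumann conditions, by
\[
\pa_tw_{ij}=M\Delta w_{ij}+\frac1\eps(v_iv_j-w_{ij}),\quad w_{ij}(0)=0,\qquad\tilde z_i(t):=e^{-t/\eps}e^{tM\Delta}z_{0,i}.
\]
Then $w_{ij}=w_{ji}$, $w_{ij}>0$ for $t>0$, and $0\le\tilde z_i\le Ce^{-t/\eps}$. The equation for $z_i$ is linear in $z_i$, so uniqueness gives $z_i=\tilde z_i+M^{-1}\sum_ja_{ij}w_{ij}$. Hence
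\begin{equation}\label{Pair}
\pa_tv_i=d_i\Delta v_i+v_ig_i(v)+\frac{\tilde z_i}\eps-\frac1{\eps M}\sum_ja_{ij}(v_iv_j-w_{ij}).
\end{equation}
Moreover, the total density $u_i^\eps:=v_i+z_i$ satisfies
\begin{equation}\label{Total}
\pa_tu_i^\eps=\Delta m_i+v_ig_i(v),\qquad m_i:=d_iv_i+Mz_i=d_iv_i+\sum_ja_{ij}w_{ij}+M\tilde z_i .
\end{equation}
From now on $w_{ij}$ is considered only for pairs with $a_{ij}>0$. By detailed balance, this set of pairs is symmetric.

\begin{lemma}[Entropy estimate]\label{Ent}
For all such pairs, and for all $i,j$ in the terms without $w_{ij}$,
\[
\sup_{t\le T}\int_\Omega v_i+\iint\Big(|\na\sqrt{v_i}|^2+|\na\sqrt{w_{ij}}|^2+\frac{(\sqrt{v_iv_j}-\sqrt{w_{ij}})^2}{\eps M}+b_{ij}v_iv_j\log_+v_i\Big)\le C_T .
\]
\end{lemma}

\begin{proof}
Let $\mathsf H(s):=s\log s-s+1$, $s_{ij}:=\mu_ia_{ij}=s_{ji}$ and
\[
\mathcal E:=\sum_i\mu_i\int_\Omega\mathsf H(v_i)+\frac1{2M}\sum_{i,j}s_{ij}\int_\Omega\mathsf H(w_{ij}).
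\]
This function is continuous on $[0,T]$, and $\mathcal E(0)\le C$. By symmetry,
\[
\sum_{i,j}s_{ij}(v_iv_j-w_{ij})\log v_i=\frac12\sum_{i,j}s_{ij}(v_iv_j-w_{ij})\log(v_iv_j).
\]
So \eqref{Pair} and the equation for $w_{ij}$ give, for $t>0$,
\begin{multline*}
\frac{d\mathcal E}{dt}+4\sum_i\mu_id_i\int_\Omega|\na\sqrt{v_i}|^2+\sum_{i,j}s_{ij}\int_\Omega\Big(2|\na\sqrt{w_{ij}}|^2+\frac{v_iv_j-w_{ij}}{2\eps M}\log\frac{v_iv_j}{w_{ij}}\Big)\\
=\sum_i\mu_i\int_\Omega\Big(v_ig_i(v)+\frac{\tilde z_i}\eps\Big)\log v_i .
\end{multline*}
We use $-s\log s\le1-s\log_+s$ and $\log s\le s\le C(1+\mathsf H(s))$. The right-hand side is then at most
\[
C\big(1+\eps^{-1}e^{-t/\eps}\big)(1+\mathcal E)-\sum_{i,j}\mu_ib_{ij}\int_\Omega v_iv_j\log_+v_i .
\]
The claim follows from Gr\"onwall's lemma and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$.
\end{proof}

The entropy of $w_{ij}$ carries the factor $1/M$, so it does not prevent concentration of $w_{ij}$. For this we use the duality estimate of Pierre--Schmitt \cite{PS}.

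\begin{lemma}[Duality estimate]\label{Dual}
Let $w'_{ij}:=w_{ij}\mathbf 1_{\{w_{ij}\le4v_iv_j\}}$. Then
\[
\iint v_i^2+\iint(w'_{ij})^{3/2}+\iint m_i\le C_T,\qquad\iint(w_{ij}-w'_{ij})\le C_T\,\eps M .
\]
\end{lemma}

\begin{proof}
Where $w_{ij}>4v_iv_j$ we have $w_{ij}\le4(\sqrt{w_{ij}}-\sqrt{v_iv_j})^2$. So the second bound follows from Lemma \ref{Ent}. Put $\mathcal Y:=\sum_{i,j}\iint(w_{ij}')^{3/2}$. Since $\iint M\tilde z_i\le C\eps M$, we obtain $\iint m_i\le C_T(1+\mathcal Y^{2/3})$.

Let $\Xi_i(t):=\int_0^te^{-r_is}m_i(s)\,ds$. Integration of \eqref{Total} in time gives $e^{-r_it}u_i^\eps-\Delta\Xi_i\le u_i^\eps(0)$. We multiply by $\pa_t\Xi_i\ge0$ and integrate. Since $-\iint\Delta\Xi_i\,\pa_t\Xi_i=\frac12\int_\Omega|\na\Xi_i(T)|^2\ge0$, we get
\[
\iint\Big(d_iv_i^2+\sum_ja_{ij}v_iw_{ij}\Big)\le\iint u_i^\eps m_i\le C_T\iint m_i\le C_T\big(1+\mathcal Y^{2/3}\big).
\]
Now $(w_{ij}')^{3/2}\le2\sqrt{v_iv_j}\,w_{ij}\le v_iw_{ij}+v_jw_{ji}$. Hence $\mathcal Y\le C_T(1+\mathcal Y^{2/3})$, and all the bounds follow.
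\end{proof}

\subsection{Fast reaction limit}

\begin{proof}[Proof of Theorem \ref{SKTglob}]
\textbf{Compactness.} By Lemma \ref{Dual}, $0\le z_i\le m_i/M\to0$ in $L^1(\Omega_T)$. By both lemmas, $v_i$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$, since $\na v_i=2\sqrt{v_i}\,\na\sqrt{v_i}$.

Let $(\psi_k)$ be the Neumann eigenfunctions of $\Omega$. By \eqref{Total}, each function $t\mapsto\int_\Omega u_i^\eps\psi_k$ is bounded in $W^{1,1}(0,T)$. So $\int_\Omega v_i\psi_k$ is precompact in $L^1(0,T)$. The embedding $W^{1,4/3}(\Omega)\subset L^1(\Omega)$ is compact, and the $\psi_k$ separate the points of $L^1(\Omega)$. Hence for every $\eta>0$ there is $k_\eta$ such that
\[
\|\varphi\|_{L^1(\Omega)}\le\eta\|\varphi\|_{W^{1,4/3}(\Omega)}+k_\eta\sum_{k\le k_\eta}\Big|\int_\Omega\varphi\psi_k\Big|\qquad\text{for all }\varphi\in W^{1,4/3}(\Omega).
\]
Applied to differences, this shows that $v_i$ is precompact in $L^1(\Omega_T)$. Along a diagonal subsequence, $v_i\to u_i$ almost everywhere, and $v_i,u_i^\eps\to u_i$ in $L^1(\Omega_T)$ for every $T$. By Fatou's lemma, $u_i\in L^2(\Omega_T)$.

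\textbf{Nonlinear terms.} By Lemma \ref{Ent} and $\eps M\to0$, we have $w_{ij}\to u_iu_j$ in measure. By Lemma \ref{Dual}, $w_{ij}$ is the sum of a term bounded in $L^{3/2}$ and a term which tends to zero in $L^1$. So $w_{ij}\to u_iu_j$ in $L^1(\Omega_T)$.

It follows that $\sqrt{v_i}\to\sqrt{u_i}$ and $\sqrt{w_{ij}}\to\sqrt{u_iu_j}$, strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1(\Omega))$. Hence $\na v_i\rightharpoonup\na u_i$ and $\na w_{ij}\rightharpoonup\na(u_iu_j)$ in $L^1(\Omega_T)$. Also $\iint M|\na\tilde z_i|\le C\eps M\|\na z_{0,i}\|_{L^2(\Omega)}\to0$. Therefore
\[
\na m_i\rightharpoonup\na\big(p_i(u)u_i\big)\qquad\text{in }L^1(\Omega_T).
\]

Finally, let $\Lambda>1$. On $\{v_i\le\Lambda\}$ the product $b_{ij}v_iv_j$ is bounded in $L^2$. By Lemma \ref{Ent}, its integral over $\{v_i>\Lambda\}$ is at most $C_T/\log\Lambda$. So it is uniformly integrable, and $v_ig_i(v)\to u_ig_i(u)$ in $L^1(\Omega_T)$. We can now pass to the limit in the weak form of \eqref{Total}, and $u$ satisfies Definition \ref{Weak} with $u_0=v_0+z_0$.
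\end{proof}

\end{document}
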